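\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsmath, amsfonts}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title[Sobolev regularity by means of two obstacles]{Sobolev regularity for the parabolic normalized $p$-Laplace equation by means of two obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that viscosity solutions of the parabolic normalized $p$-Laplace equation have $u_t$ and $D^2u$ locally in $L^2$ when $1<p<3$. This contains the theorem of H{\o}eg and Lindqvist. The only auxiliary operator is the heat operator.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a domain and let $1<p<\infty$. This note concerns the \emph{normalized $p$-Laplace} equation
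\begin{equation}\label{eq}
u_t\,=\,\Delta u+(p-2)\,\frac{\langle D^2u\,\nabla u,\nabla u\rangle}{|\nabla u|^2}
\qquad\text{in }\Omega_T=\Omega\times(0,T),
\end{equation}
which arises from tug-of-war games \cite{MPR}. By definition, its viscosity solutions are merely continuous. H{\o}eg and Lindqvist \cite{HL} proved that they have Sobolev derivatives $u_t$ and $D^2u$ in $L^2_{\mathrm{loc}}$ for $\frac65<p<\frac{14}5$, and that $u_t\in L^2_{\mathrm{loc}}$ for $1<p<2$. We shall give a direct proof of the following statement, which includes both results.

\begin{theorem}\label{main}
Let $1<p<3$. Every viscosity solution $u$ of \eqref{eq} has Sobolev derivatives $\frac{\partial u}{\partial t}$ and $\frac{\partial^2u}{\partial x_i\partial x_j}$ in $L^2_{\mathrm{loc}}(\Omega_T)$. For open sets $D\Subset G\Subset\Omega_T$,
$$\|u_t\|_{L^2(D)}+\|D^2u\|_{L^2(D)}\,\le\,C(n,p,D,G)\,\|u\|_{L^2(G)}.$$
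\end{theorem}

A change of the time scale extends the proof to the range found by Dong, Peng, Zhang and Zhou \cite{DPZZ}.

\begin{theorem}\label{second}
The same conclusion holds for $3\le p<3+\frac{2}{n-2}$ if $n\ge3$, and for all $p\ge3$ if $n\le2$.
\end{theorem}

The regularity asserted here is known, and our contribution is the proof. In \cite{DPZZ} an integrability exponent slightly above $2$ is reached. More general equations in the plane are treated in \cite{FPS}, and Lee and Yun \cite{LY} have recently shown that $u_t$ is locally bounded for every $p>1$. All four papers begin by replacing $|\nabla u|^2$ with $|\nabla u|^2+\epsilon^2$ in the equation. This requires the existence and smoothness theory of quasilinear parabolic equations, bounds that are uniform in $\epsilon$, and a comparison argument for viscosity solutions to identify the limit. In \cite{HL} the regularized equation is then differentiated, and the resulting terms are controlled with the gradient bound of Does \cite{D}.

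None of these steps is needed below. Write $H=\partial_t-\Delta$. Formally, the equation gives
\begin{equation}\label{cordes}
|Hu|\,\le\,|p-2|\,|D^2u|,
\end{equation}
and for $|p-2|<1$ this yields an $L^2$ estimate, once the derivatives are known to exist. That is the classical argument of Cordes, Talenti and Campanato, see \cite{MPS}; its possible use for \eqref{eq} is noted in \cite{HL} and \cite{DPZZ}. The real task is to approximate $u$ by Sobolev functions that still obey \eqref{cordes}. We enclose $u$ between a subsolution $a$ and a supersolution $b$, both given by explicit formulas, and let $w$ solve the \emph{heat equation with the two obstacles $a$ and $b$}. Where $Hw>0$ we have $w=a$, and $w$ inherits the upper bound for $Ha$. Where $Hw<0$ it inherits the lower bound for $Hb$. Thus $w$ satisfies \eqref{cordes}.

The separate devices are familiar. Sup- and inf-convolutions are standard in the viscosity theory \cite{JLS}, \cite{CIL}, and they were used to produce Sobolev derivatives in \cite{LM}. Lemma \ref{obstacle} is an instance of the penalty method, with a bound of Lewy--Stampacchia type, cf.\ \cite{LS}, \cite{MM}. In the elliptic case, Jesus \cite{J} approximates solutions of two-sided viscosity inequalities by a different, fully nonlinear penalization. We have not seen the present combination elsewhere. Apart from the heat kernel and basic facts about Sobolev functions, the only result used without proof is Alexandrov's theorem on convex functions.

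\section{Preliminaries}

\textbf{Notation.} Points of $\R^{n+1}$ are denoted by $z=(x,t)$, $y$ and $h$. The symbols $\nabla$, $\Delta$, $D^2$ refer to the space variables, and $|X|^2=\sum X_{ij}^2$ for a matrix $X$. Unmarked integrals and the $L^2$ norm $\|\cdot\|$ are taken over $\R^{n+1}$. We write $w\in\W$ if $w$ and its Sobolev derivatives $w_t$, $\nabla w$, $D^2w$ lie in $L^2_{\mathrm{loc}}(\R^{n+1})$.

\medskip
\textbf{Viscosity solutions.} We use the same notion as \cite{HL}.

\begin{definition}
A function $u\in C(\Omega_T)$ is a \emph{viscosity solution} of \eqref{eq} if the following holds for every $\phi\in C^2(\Omega_T)$. At each local maximum point of $u-\phi$,
\begin{equation}\label{visc}
\phi_t\,\le\,\Delta\phi+(p-2)\langle D^2\phi\,\eta,\eta\rangle
\end{equation}
for some $\eta\in\R^n$ with $|\eta|\le1$, where $\eta=\nabla\phi/|\nabla\phi|$ if $\nabla\phi\neq0$. At each local minimum point the same holds with the inequality reversed.
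\end{definition}

Note that $-u$ is a solution whenever $u$ is, and that \eqref{visc} implies
\begin{equation}\label{weak}
H\phi\,\le\,|p-2|\,|D^2\phi|.
\end{equation}

\medskip
\textbf{The heat operator.} The next lemma is the local form of the Cordes estimate. It will be used twice.

\begin{lemma}\label{heat}
Let $D\Subset G$ be bounded open sets in $\R^{n+1}$, and let $0\le\kappa<1$, $M\ge0$. If $w\in\W$ and $|Hw|\le\kappa|D^2w|+M$ a.e.\ in $G$, then
$$\|w_t\|_{L^2(D)}+\|\nabla w\|_{L^2(D)}+\|D^2w\|_{L^2(D)}\,\le\,C(n,\kappa,D,G)\bigl(\|w\|_{L^2(G)}+M\bigr).$$
\end{lemma}

\begin{proof}
For $v\in C_0^\infty(\R^{n+1})$, integration by parts gives $\|\Delta v\|=\|D^2v\|$ and $2\int v_t\Delta v=-\int\partial_t|\nabla v|^2=0$. Hence
\begin{equation}\label{identity}
\|Hv\|^2\,=\,\|v_t\|^2+\|\Delta v\|^2\,=\,\|v_t\|^2+\|D^2v\|^2 .
\end{equation}
By mollification this holds for all $v\in\W$ with compact support.

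Choose $\xi\in C_0^\infty(G)$ with $\xi=1$ in $D$, and put $v=\xi^2w$ and $m=\|w\|_{L^2(G)}+M$. Since $\xi\nabla w=\nabla(\xi w)-w\nabla\xi$, the product rule bounds both $|Hv-\xi^2Hw|$ and $|D^2v-\xi^2D^2w|$ by $C(|w|+|\nabla(\xi w)|)$ in $G$. The assumption therefore gives
$$\|Hv\|\,\le\,\kappa\|D^2v\|+Cm+C\|\nabla(\xi w)\|.$$
Next, $|\nabla(\xi w)|^2=w^2|\nabla\xi|^2+\langle\nabla w,\nabla v\rangle$, so that
\begin{equation}\label{gradient}
\|\nabla(\xi w)\|^2\,=\int\bigl(w^2|\nabla\xi|^2-w\,\Delta v\bigr)\,\le\,Cm^2+m\|Hv\|.
\end{equation}
As $\|D^2v\|\le\|Hv\|$, we obtain $(1-\kappa)\|Hv\|\le Cm+C\sqrt{m\|Hv\|}$, and so $\|Hv\|\le Cm$. The lemma follows from \eqref{identity} and \eqref{gradient}.
\end{proof}

\section{Regularization by two obstacles}\label{reg}

The equation plays no role in this section. Let $u$ be any continuous function with compact support in $\R^{n+1}$. For $\epsilon>0$ put
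$$r=2\sqrt{\epsilon\max|u|},\qquad \delta=\max_{|y-z|\le r}|u(y)-u(z)|.$$
Both numbers tend to $0$ with $\epsilon$. The obstacles are the sup-convolution moved down and the inf-convolution moved up:
$$a(z)=\max_y\Bigl\{u(y)-\frac{|y-z|^2}{2\epsilon}\Bigr\}-\delta,\qquad
b(z)=\min_y\Bigl\{u(y)+\frac{|y-z|^2}{2\epsilon}\Bigr\}+\delta.$$
Comparison with the choice $y=z$ shows that the extremal points satisfy $|y-z|\le r$, and that
\begin{equation}\label{order}
u-\delta\,\le\,a\,\le\,u\,\le\,b\,\le\,u+\delta.
\end{equation}
Let $y$ be a maximum point for $a(z)$. Using first $y$ and then $y+h$ as a competitor for $a(z+h)$, we find for all $h\in\R^{n+1}$ that
\begin{align}
a(z+h)-a(z)\,&\ge\,\frac{\langle y-z,h\rangle}{\epsilon}-\frac{|h|^2}{2\epsilon},\label{parab}\\
a(z+h)-a(z)\,&\ge\,u(y+h)-u(y).\label{shift}
\end{align}
Replacing $u$ by $-u$ turns $(a,b)$ into $(-b,-a)$, so each statement about $a$ has a counterpart for $b$.

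\begin{lemma}\label{obstacle}
There is a function $w\in\W$ such that $a\le w\le b$ and
$$Hw\le0\quad\text{a.e.\ in }\{w>a\},\qquad Hw\ge0\quad\text{a.e.\ in }\{w<b\}.$$
\end{lemma}

\begin{proof}
For $\lambda=1,2,\dots$ let
$$K_\lambda(x,t)=\lambda e^{-\lambda t}\,(4\pi t)^{-n/2}e^{-|x|^2/4t}\quad\text{for }t>0,$$
and $K_\lambda=0$ for $t\le0$. Since the heat kernel is a fundamental solution of $H$, we have $(H+\lambda)(K_\lambda*g)=\lambda g$ in the sense of distributions for every bounded measurable $g$. Moreover, $K_\lambda$ is a probability density with
$$\int h\,K_\lambda(h)\,dh=\Bigl(0,\frac1\lambda\Bigr),\qquad \int|h|^2K_\lambda(h)\,dh=\frac{2n}{\lambda}+\frac{2}{\lambda^2}.$$
Integrating \eqref{parab} against $K_\lambda(-h)$, and arguing likewise for $b$, we get
\begin{equation}\label{mean}
K_\lambda*a\,\ge\,a-\frac M\lambda,\qquad K_\lambda*b\,\le\,b+\frac M\lambda,\qquad\text{where } M=\frac{r+n+1}{\epsilon}.
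\end{equation}

Let $Pg=\min\{\max\{g,a\},b\}$. The map $g\mapsto K_\lambda*Pg$ preserves order, and its values lie between the constants $\inf a$ and $\sup b$. Hence its iterates, starting from the constant $\inf a$, increase to a bounded function $w_\lambda$. By dominated convergence $w_\lambda=K_\lambda*Pw_\lambda$. Since $a\le Pw_\lambda\le b$, it follows from \eqref{mean} that
\begin{equation}\label{almost}
a-\frac M\lambda\,\le\,w_\lambda\,\le\,b+\frac M\lambda.
\end{equation}
Consequently
$$Hw_\lambda=\lambda(Pw_\lambda-w_\lambda)=\lambda(a-w_\lambda)^+-\lambda(w_\lambda-b)^+$$
satisfies $|Hw_\lambda|\le M$.

Lemma \ref{heat} with $\kappa=0$, applied to the mollifications of $w_\lambda$, shows that $w_\lambda\in\W$, with local bounds independent of $\lambda$. By Rellich's theorem a subsequence converges a.e.\ to some $w\in\W$, and the derivatives converge weakly in $L^2_{\mathrm{loc}}$. By \eqref{almost} we may take $a\le w\le b$. At almost every point of $\{w>a\}$ we eventually have $w_\lambda>a$. So, for every bounded measurable set $E\subset\{w>a\}$, bounded convergence gives
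$$\int_EHw\,=\,\lim\int_EHw_\lambda\,\le\,\lim\int_E\lambda(a-w_\lambda)^+\,=\,0.$$
Thus $Hw\le0$ a.e.\ in $\{w>a\}$. The set $\{w<b\}$ is handled in the same way.
\end{proof}

The function $a(z)+|z|^2/2\epsilon$ is a supremum of affine functions, hence convex. Alexandrov's theorem \cite[\S6.4]{EG} states that a convex function has a second order Taylor expansion at almost every point. So for a.e.\ $z$ there is a polynomial $T_z$ of degree at most two with
\begin{equation}\label{taylor}
a(z+h)=T_z(h)+o(|h|^2)\qquad\text{as }h\to0.
\end{equation}
Its coefficients define $a_t$, $\nabla a$ and $D^2a$ at $z$. We record the usual fact that derivatives agree on a coincidence set.

\begin{lemma}\label{contact}
Almost everywhere in $\{w=a\}$ we have $w_t=a_t$, $\nabla w=\nabla a$ and $D^2w=D^2a$.
\end{lemma}

\begin{proof}
Fix a nonzero $e\in\R^n$. On almost every line parallel to $(e,0)$, the function $w$ has a $C^1$ representative with a locally absolutely continuous derivative. Hence $w-a$ has a second order expansion at almost every point of almost every such line. At a zero of $w-a$ that is not isolated on the line, the coefficients of this expansion must vanish, and there are only countably many isolated zeros. By Fubini's theorem,
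$$\langle\nabla w-\nabla a,e\rangle=0\quad\text{and}\quad\langle(D^2w-D^2a)e,e\rangle=0\qquad\text{a.e.\ in }\{w=a\}.$$
Now take $e=e_i+e_j$ for $1\le i\le j\le n$. First order expansions on lines parallel to the $t$-axis give $w_t=a_t$ in the same way.
\end{proof}

\section{Estimate of the derivatives}\label{proof}

We prove Theorem \ref{main}. Let $u$ be a viscosity solution and let $D\Subset G\Subset\Omega_T$. After multiplication by a cutoff function, $u$ is continuous with compact support in $\R^{n+1}$ and is unchanged in a neighbourhood of $\overline G$. Take $\epsilon$ so small that this neighbourhood contains all points within distance $r$ of $\overline G$, and let $a,b,w$ be as in Section \ref{reg}. We claim that
\begin{equation}\label{key}
|Hw|\,\le\,|p-2|\,|D^2w|\qquad\text{a.e.\ in }G.
\end{equation}

By symmetry it is enough to bound $Hw$ from above. In $\{w>a\}$ we have $Hw\le0$ a.e., by Lemma \ref{obstacle}. So let $z\in G\cap\{w=a\}$ be a point at which \eqref{taylor} and the equalities of Lemma \ref{contact} hold, and let $y$ be a maximum point for $a(z)$. For $\sigma>0$ define a polynomial $\phi$ by
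\begin{equation}\label{test}
\phi(y+h)=T_z(h)+\sigma|h|^2.
\end{equation}
By \eqref{shift} and \eqref{taylor}, the function $u-\phi$ has a local maximum at $y$. Also
$$\phi_t(y)=w_t(z),\qquad\nabla\phi(y)=\nabla w(z),\qquad D^2\phi(y)=D^2w(z)+2\sigma I.$$
Since $|y-z|\le r$, inequality \eqref{weak} holds at $y$. Letting $\sigma\to0$ gives $Hw(z)\le|p-2|\,|D^2w(z)|$, and \eqref{key} is proved.

For $1<p<3$ we can now use Lemma \ref{heat} with $\kappa=|p-2|$ and $M=0$:
$$\|w_t\|_{L^2(D)}+\|\nabla w\|_{L^2(D)}+\|D^2w\|_{L^2(D)}\,\le\,C\|w\|_{L^2(G)},$$
where $C$ does not depend on $\epsilon$. By \eqref{order} we have $|w-u|\le\delta$, so $w\to u$ uniformly as $\epsilon\to0$. By weak compactness in $L^2(D)$, the Sobolev derivatives $u_t$, $\nabla u$ and $D^2u$ exist in $D$ and satisfy the same estimate. This proves Theorem \ref{main}.\qed

\section{The case $p\ge3$}

For Theorem \ref{second} only the constant in \eqref{key} has to be improved. If $|\eta|=1$, the matrix $A=I+(p-2)\,\eta\otimes\eta$ has the eigenvalues $1,\dots,1,p-1$. We use the customary normalization from the Cordes theory:
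$$c=\frac{|A|^2}{\operatorname{tr}A},\qquad\kappa=\Bigl|\frac Ac-I\Bigr|.$$
These numbers do not depend on $\eta$, and in the range of Theorem \ref{second}
$$\kappa^2\,=\,n-\frac{(\operatorname{tr}A)^2}{|A|^2}\,=\,1-\frac{(p-1)\bigl(2-(n-2)(p-3)\bigr)}{n-1+(p-1)^2}\,<\,1.$$

Replace $u(x,t)$ by $u(x,t/c)$ and rescale the domains accordingly. This changes $\phi_t$ to $c\,\phi_t$ in \eqref{visc}. Construct $w$ for the new function as in Section \ref{proof}. Insert the test functions \eqref{test}, and let $\sigma\to0$ along a sequence for which the vectors $\eta$ converge. At almost every point of $G\cap\{w=a\}$ we obtain
$$c\,w_t\,\le\,\Delta w+(p-2)\langle D^2w\,\eta,\eta\rangle$$
with $|\eta|\le1$, and $|\eta|=1$ if $\nabla w\ne0$. The gradient of a Sobolev function vanishes a.e.\ on its zero set, so $D^2w=0$ a.e.\ in $\{\nabla w=0\}$. There we may replace $\eta$ by any unit vector. Hence
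$$Hw\,\le\,\operatorname{tr}\Bigl(\Bigl(\frac Ac-I\Bigr)D^2w\Bigr)\,\le\,\kappa\,|D^2w|\qquad\text{a.e.\ in }G\cap\{w=a\}.$$
As before, $Hw\le0$ a.e.\ in $\{w>a\}$, and the lower bound for $Hw$ follows by symmetry. Thus \eqref{key} holds with $\kappa$ in place of $|p-2|$, and the last paragraph of Section \ref{proof} proves Theorem \ref{second}.\qed

\end{document}
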